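\documentclass[reqno,a4paper,12pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{lmodern}
\usepackage{enumitem}
\setlist[enumerate,1]{label=(\roman*)}
\usepackage{tikz}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\ol}[1]{\overline{#1}}

\begin{document}

\title[The acyclic directed bunkbed conjecture up to a factor of two]{The acyclic directed bunkbed conjecture fails for every $p$, but by at most a factor of two}
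\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct simple acyclic directed graphs on which the Bunkbed Conjecture fails for all $p\in[\varepsilon,1)$ at once, and more generally fails on one prescribed compact set of parameters while holding on another. In the opposite direction, we prove that on every acyclic directed graph the conjectured inequality is true up to a factor of $2$.
\end{abstract}

\maketitle

\section{Introduction}

Kasteleyn's Bunkbed Conjecture \cite[Remark 5]{BK} asserted that, in percolation on two copies of a graph stacked one above the other, a vertex is at least as easy to reach in the starting copy as in the other one. Hollom \cite{Hol} refuted its analogues for site percolation, hypergraphs and directed multigraphs. Gladkov, Pak and Zimin \cite{GPZ} then refuted the conjecture itself, and Przyby{\l}owski \cite{Prz} refuted it for simple acyclic directed graphs at $p=1/2$. In this paper we study for which $p$, and by how much, the acyclic version can fail.

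Let $G=(V,E)$ be a finite directed graph. Its \emph{bunkbed graph} $\ol G$ has two vertices $x^-,x^+$ and a bidirected \emph{vertical} edge between them for each $x\in V$. It also has two \emph{horizontal} edges $e^-=(x^-,y^-)$ and $e^+=(x^+,y^+)$ for each $e=(x,y)\in E$. Under $\PP_p$, the edges of $\ol G$ are open independently with probability $p$. An arrow between two vertices of $\ol G$ denotes the existence of an open directed path. The following statement was put forward by Leander \cite{Lea}; see also \cite[Question 6.3]{Hol}.

\begin{conjecture}\label{conj}
If $G$ is acyclic, then for all $u,v\in V$ and $p\in[0,1]$,
\[ \PP_p(u^-\to v^-)\ \ge\ \PP_p(u^-\to v^+). \]
\end{conjecture}

For undirected graphs the inequality is known in several families, including complete graphs \cite{HL}, complete bipartite graphs \cite{Ric} and cactus graphs \cite{Den}. Moreover, Hutchcroft, Kent and Nizi\'c-Nikolac \cite{HKN} proved that every finite undirected graph satisfies it once $p$ is close enough to $1$; see \cite{Hol2} for another proof and \cite{ALR} for random cluster measures. Our first result extends the theorem of \cite{Prz} from $p=1/2$ to the whole range of $p$. It also shows that the theorem of \cite{HKN} has no acyclic directed counterpart.

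\begin{theorem}\label{thm:range}
Let $I$ and $J$ be disjoint compact subsets of $(0,1]$. There is a simple planar acyclic directed graph with vertices $u$, $v$ such that
\begin{align*}
\PP_p(u^-\to v^-)&<\PP_p(u^-\to v^+)\qquad\text{for all } p\in I\setminus\{1\},\\
\PP_p(u^-\to v^-)&>\PP_p(u^-\to v^+)\qquad\text{for all } p\in J\setminus\{1\}.
\end{align*}
In particular, for every $\varepsilon>0$ a single graph violates Conjecture~\ref{conj} for all $p\in[\varepsilon,1)$.
\end{theorem}

Neither end of the range can be improved. At $p=1$ the two probabilities are equal. If $v$ is at directed distance $d<\infty$ from $u$, then $\PP_p(u^-\to v^-)\ge p^d$ while $\PP_p(u^-\to v^+)=O(p^{d+1})$, so each fixed graph satisfies the conjecture for small $p$.

Our second result limits the size of every acyclic counterexample. It holds for an arbitrary \emph{weighting} $w\colon V\cup E\to[0,1]$. Under $\PP_w$ the edges of $\ol G$ are independent, each of $e^-,e^+$ is open with probability $w(e)$, and the vertical edge at $x$ is open with probability $w(x)$. Besides $\PP_p$, this covers the model $\PP_p^T$ used in \cite{GPZ}, in which $w=p$ on $E$, $w=1$ on a set $T\subseteq V$, and $w=0$ on $V\setminus T$.

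\begin{theorem}\label{thm:two}
For every finite acyclic directed graph, every weighting $w$ and all vertices $u$, $v$,
\[ \PP_w(u^-\to v^-)\ \ge\ \tfrac12\,\PP_w(u^-\to v^+). \]
\end{theorem}

We are not aware of an earlier bound on this ratio, uniform in the graph and the weights, for any class of graphs in which the conjecture fails. Let $\kappa$ be the least constant such that $\PP_w(u^-\to v^+)\le\kappa\,\PP_w(u^-\to v^-)$ always holds in the setting of Theorem~\ref{thm:two}. The same constant governs simple unweighted graphs.

\begin{theorem}\label{thm:kappa}
We have $1.007<2161/2145\le\kappa\le2$. Moreover, let $\kappa'<\kappa$.
\begin{enumerate}
\item For every $p\in(0,1)$ there are a simple acyclic directed graph, vertices $u$, $v$ and a set $T$ with $\PP^T_p(u^-\to v^+)>\kappa'\,\PP^T_p(u^-\to v^-)$.
\item For every sufficiently small $p>0$ there are a simple acyclic directed graph and vertices $u$, $v$ with $\PP_p(u^-\to v^+)>\kappa'\,\PP_p(u^-\to v^-)$.
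\end{enumerate}
\end{theorem}

Our counterexamples are assembled from Przyby{\l}owski's graph $G_1$, drawn in Figure~\ref{fig:G1}, and from his gadget for simulating an open vertical edge \cite{Prz}. In Section~\ref{sec:weighted} we compute the violation on $G_1$ exactly for general edge weights. In Section~\ref{sec:uncond} we deduce Theorem~\ref{thm:range} by composing graphs in series and in parallel. Theorem~\ref{thm:two} is proved in Section~\ref{sec:two}, independently of the constructions, and Theorem~\ref{thm:kappa} in Section~\ref{sec:kappa}.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[>=stealth,thick,
  vtx/.style={circle,draw,inner sep=0pt,minimum size=7mm},
  pst/.style={vtx,fill=black!20}]
\node[vtx] (n1) at (0,0) {$1$};
\node[pst] (n2) at (1.5,1) {$2$};
\node[vtx] (n3) at (3.2,1) {$3$};
\node[vtx] (n4) at (3.2,-1) {$4$};
\node[pst] (n5) at (4.7,-1) {$5$};
\node[vtx] (n6) at (6.2,-1) {$6$};
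\node[vtx] (n7) at (6.2,1) {$7$};
\node[pst] (n8) at (7.9,1) {$8$};
\node[vtx] (n9) at (9.4,0) {$9$};
\foreach \s/\t in {1/2,2/3,1/4,3/4,4/5,3/7,5/6,6/7,6/9,7/8,8/9}
  \draw[->] (n\s) -- (n\t);
\end{tikzpicture}
\caption{\label{fig:G1}The graph $G_1$ of \cite{Prz}, with the vertices $2$, $5$, $8$ shaded.}
\end{figure}

Two questions are left open. We have not determined $\kappa$, and we have no example suggesting that $\kappa=2$. Also, the proof of Theorem~\ref{thm:two} relies on a topological order, and we do not know whether a constant factor suffices for undirected graphs or for directed graphs with cycles.

\section{Notation}

All graphs below are finite, directed and acyclic. Given distinguished vertices $u$, $v$, we write
\[ A=\{u^-\to v^-\}\qquad\text{and}\qquad B=\{u^-\to v^+\}. \]
A vertex $x\in V$ is a \emph{post} in a configuration if its vertical edge is open. The letters $\sigma,\tau$ denote signs in $\{-,+\}$.

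To \emph{mirror} a set $L\subseteq E$ is to exchange the states of $e^-$ and $e^+$ for every $e\in L$. Since $e^-$ and $e^+$ have the same weight, a configuration and its mirrored version have the same probability. Mirroring is a standard tool for this problem; see \cite{Lin,HKN,Hol,Prz}.

Suppose that $u\ne v$, and let $\PP_p^\circ$ be $\PP_p$ conditioned on neither $u$ nor $v$ being a post. If $v$ is a post, then $A$ and $B$ coincide. If $u$ is a post, then mirroring $E$ exchanges them. Hence
\begin{equation}\label{eq:ends}
\PP_p(A)-\PP_p(B)=(1-p)^2\bigl(\PP_p^\circ(A)-\PP_p^\circ(B)\bigr).
\end{equation}

\section{Weighted directed bunkbed bond model}\label{sec:weighted}

The graph $G_1$ has vertices $1,\dots,9$ and edges
\[ 12,\ 23,\ 14,\ 34,\ 45,\ 37,\ 56,\ 67,\ 69,\ 78,\ 89, \]
each directed from its smaller end to its larger end. We take $u=1$ and $v=9$, and write $w_i$ and $w_{ij}$ for the weights of vertices and edges. For $p=1/2$, the factorisation below is already present in \cite{Prz}.

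\begin{proposition}\label{prop:formula}
If $w_2=w_5=w_8=1$, then $\PP_w(B)-\PP_w(A)=w_{37}\,s\,s'$, where
\begin{align*}
s&=(1-w_1)(1-w_3)(1-w_4)\,w_{12}w_{14}w_{34}\,w_{23}(1-w_{23})\,w_{45}(1-w_{45}),\\
s'&=(1-w_9)(1-w_7)(1-w_6)\,w_{89}w_{69}w_{67}\,w_{78}(1-w_{78})\,w_{56}(1-w_{56}).
\end{align*}
\end{proposition}

\begin{proof}
Let $Y_\sigma$, $Z$, $Y'_\sigma$, $Z'$ be the indicators of
\[ \{1^-\to3^\sigma\},\qquad\{1^-\to5^-\},\qquad\{7^\sigma\to9^-\},\qquad\{5^-\to9^-\}, \]
respectively. The triples $(Y_-,Y_+,Z)$ and $(Y'_-,Y'_+,Z')$ and the two copies of the edge $37$ are independent. Every path from $1$ to $9$ uses the post $5$ or the edge $37$, so
\begin{equation}\label{eq:notA}
1-\PP_w(A)=\EE\bigl[(1-ZZ')(1-w_{37}Y_-Y'_-)(1-w_{37}Y_+Y'_+)\bigr].
\end{equation}
Mirroring the edges between the vertices $5,\dots,9$ shows that $1-\PP_w(B)$ is given by the same expression with $Y'_-$ and $Y'_+$ exchanged. On subtracting, the terms quadratic in $w_{37}$ cancel, and
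\[ \PP_w(B)-\PP_w(A)=w_{37}\,\EE\bigl[(ZZ'-1)(Y_+-Y_-)(Y'_+-Y'_-)\bigr]. \]
Since $2$ is a post, mirroring the edge $23$ gives $\EE[Y_+-Y_-]=0$. Therefore
\[ \PP_w(B)-\PP_w(A)=w_{37}\,\EE\bigl[Z(Y_+-Y_-)\bigr]\,\EE\bigl[Z'(Y'_+-Y'_-)\bigr]. \]

We compute the first expectation. If $3$ is a post, then $Y_+=Y_-$. If $1$ is a post, mirror all edges, and if $4$ is a post, mirror $23$ and $34$. In each of these two cases $Z$ is preserved and $Y_-,Y_+$ are exchanged. So only configurations in which none of $1,3,4$ is a post contribute.

Given this, each of the outcomes $(Y_-,Y_+)=(0,1)$ and $(1,0)$ has probability $w_{12}w_{23}(1-w_{23})$. In the first, the routes $1^-4^-5^-$ and $3^+4^+5^+$ have no edge in common, and $Z=1$ with probability
\[ (w_{14}+w_{34})w_{45}-w_{14}w_{34}w_{45}^2. \]
In the second, the routes $1^-4^-5^-$ and $3^-4^-5^-$ share their last edge, and $Z=1$ with probability
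\[ (w_{14}+w_{34}-w_{14}w_{34})w_{45}. \]
The difference is $w_{14}w_{34}w_{45}(1-w_{45})$, and so $\EE[Z(Y_+-Y_-)]=s$.

The map $i\mapsto10-i$ is an isomorphism from $G_1$ to its reverse. Hence the same computation gives $\EE[Z'(Y'_+-Y'_-)]=s'$.
\end{proof}

\begin{corollary}\label{cor:values}
Let $w_2=w_5=w_8=1$.
\begin{enumerate}
\item If all other weights equal $p$, then $\PP_w(B)-\PP_w(A)=p^{11}(1-p)^{10}$.
\item If the other vertices have weight $0$, the edges $23,45,56,78$ have weight $1/3$, and the other edges have weight $1$, then $\PP_w(A)=2145/6561$ and $\PP_w(B)=2161/6561$.
\end{enumerate}
\end{corollary}

\begin{proof}
In (i) we have $s=s'=p^5(1-p)^5$.

In (ii), $Y_-$ and $Y_+$ are independent with mean $1/3$. The vertex $4^-$ is always reached from $1^-$, and $4^+$ is reached exactly when $Y_+=1$. Thus $(Y_+,Z)$ is independent of $Y_-$, and $Z$ has conditional mean $1/3$ when $Y_+=0$ and $5/9$ when $Y_+=1$. The same is true of the primed variables, so \eqref{eq:notA} gives
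\[ 1-\PP_w(A)=\frac89\left(\frac49\Bigl(1-\frac19\Bigr)+\frac49\Bigl(1-\frac5{27}\Bigr)\right)=\frac{4416}{6561}. \]
Finally, $s=s'=4/81$, so $\PP_w(B)-\PP_w(A)=16/6561$.
\end{proof}

\section{Unconditioned directed bunkbed bond model}\label{sec:uncond}

We first recall the gadget of \cite{Prz}. To \emph{blow up} a vertex $x$, replace it by vertices $x_a,x_b,x_1,\dots,x_k$ and edges $(x_a,x_j)$, $(x_j,x_b)$ for $1\le j\le k$. Edges that entered $x$ now enter $x_a$, and edges that left $x$ now leave $x_b$. The gadget \emph{works} if, for some $j$, the vertex $x_j$ is a post and its four horizontal edges are open. In that case both copies of $x_a$ reach both copies of $x_b$, so the gadget acts as a post. Under $\PP_p$, it fails to work with probability $(1-p^5)^k$.

Let $G_2^k$ be $G_1$ with $2$, $5$ and $8$ blown up. The exact formula of the previous section lets us control the error uniformly up to $p=1$.

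\begin{lemma}\label{lem:uniform}
For every $\varepsilon\in(0,1)$ there is $k$ such that $G_2^k$ satisfies
\[ \PP_p(B)-\PP_p(A)\ge\tfrac12\varepsilon^{11}(1-p)^{10}\qquad\text{for all }p\in[\varepsilon,1). \]
\end{lemma}

\begin{proof}
Let $C$ be the event that all three gadgets work. Given $C$, the events $A$ and $B$ have the same probabilities as in Corollary~\ref{cor:values}(i). Therefore
\[ \PP_p(B)-\PP_p(A)\ge p^{11}(1-p)^{10}-2\,\PP_p(C^c)\ge p^{11}(1-p)^{10}-6(1-p^5)^k. \]
For $p\ge\varepsilon$ and $k\ge10$ we have $(1-p^5)^k\le5^{10}(1-p)^{10}(1-\varepsilon^5)^{k-10}$. It suffices to take $k$ so large that $6\cdot5^{10}(1-\varepsilon^5)^{k-10}\le\varepsilon^{11}/2$.
\end{proof}

To obtain arbitrary sign patterns, we combine $G_2^k$ with graphs that satisfy the conjecture.

\begin{definition}
A \emph{network} is a simple acyclic directed graph with distinct vertices $u$, $v$ such that no edge enters $u$, no edge leaves $v$, and the underlying graph together with an edge $uv$ is planar. For a network $G$ and $p\in(0,1)$ put
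\[ d_G=\PP^\circ_p(A)-\PP^\circ_p(B)\qquad\text{and}\qquad\lambda_G=\log\frac{1-\PP_p^\circ(B)}{1-\PP_p^\circ(A)}. \]
\end{definition}

By \eqref{eq:ends}, both $d_G$ and $\lambda_G$ have the sign of $\PP_p(A)-\PP_p(B)$. They are continuous in $p$, and
\begin{equation}\label{eq:dlambda}
|d_G|\le|\lambda_G|,\qquad\lambda_G\le\frac{d_G}{1-\PP_p^\circ(A)}.
\end{equation}
Figure~\ref{fig:G1} shows that $G_2^k$ is a network.

The \emph{series composition} of networks $G$ and $H$ identifies the vertex $v$ of $G$ with the vertex $u$ of $H$. The \emph{parallel composition}, which we apply only to networks without the edge $(u,v)$, identifies the two vertices $u$ and the two vertices $v$. Both operations produce networks. The following identities are elementary; gluing at a vertex has been studied for undirected graphs in \cite{MP,Den}.

\begin{lemma}\label{lem:compose}
The series composition of $G$ and $H$ has $d=(1-p)\,d_Gd_H$. Their parallel composition has $\lambda=\lambda_G+\lambda_H$.
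\end{lemma}

\begin{proof}
Let $m$ be the common vertex in the series composition. If $m$ is a post, then mirroring the edges of $H$ exchanges $A$ and $B$. Otherwise, let $Y_\sigma$ and $Y'_\sigma$ be the indicators of $\{u^-\to m^\sigma\}$ and $\{m^\sigma\to v^-\}$. Then $A$ has indicator $Y_-Y'_-+Y_+Y'_+-Y_-Y_+Y'_-Y'_+$, and the probability of $B$ is obtained by exchanging $Y'_-$ and $Y'_+$. So the conditional probabilities of $A$ and $B$ differ by $\EE[Y_--Y_+]\,\EE[Y'_--Y'_+]=d_Gd_H$.

In the parallel composition, under $\PP_p^\circ$, each of $A$ and $B$ fails exactly when it fails in both parts, and the parts are independent.
\end{proof}

\begin{lemma}\label{lem:threshold}
For $0<\varepsilon<\alpha<\beta<1$ there is a network with $d>0$ on $[\varepsilon,\alpha]$ and $d<0$ on $[\beta,1)$.
\end{lemma}

\begin{proof}
Let $H=G_2^k$ be given by Lemma~\ref{lem:uniform}. By \eqref{eq:ends} and \eqref{eq:dlambda},
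\begin{equation}\label{eq:H}
\lambda_H\le-\tfrac12\varepsilon^{11}(1-p)^8\qquad\text{on }[\varepsilon,1).
\end{equation}

A single edge has $d=p$, and a path of length two has $\PP^\circ_p(A)=p^2$ and $\PP^\circ_p(B)=p^3$. Let $F_n$ consist of $n$ paths of length two in parallel, followed in series by one edge. By Lemma~\ref{lem:compose},
\[ d_{F_n}=p(1-p)\bigl((1-p^3)^n-(1-p^2)^n\bigr). \]
In $F_n$ the event $A$ requires the lower copy of the last edge to be open, so $1-\PP_p^\circ(A)\ge1-p$. Thus \eqref{eq:dlambda} gives $d_{F_n}\le\lambda_{F_n}\le(1-p^3)^n$.

Fix $\gamma\in(\alpha,\beta)$ and let $N=\lceil(1-\gamma^3)^{-n}\rceil$. The parallel composition of $H$ and $N$ copies of $F_n$ has $\lambda=\lambda_H+N\lambda_{F_n}$. We check that it has the required signs when $n$ is large.

On $[\varepsilon,\alpha]$ the ratio $(1-p^2)/(1-p^3)$ is bounded away from $1$. So for large $n$,
\[ N\lambda_{F_n}\ge\tfrac12\varepsilon(1-\alpha)\Bigl(\frac{1-\alpha^3}{1-\gamma^3}\Bigr)^n \]
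on this interval. The right-hand side tends to infinity, while $\lambda_H$ is bounded there. Hence $\lambda>0$ on $[\varepsilon,\alpha]$.

On $[\beta,1)$, using $1-p^3\le3(1-p)$, we have for $n\ge8$
\[ N\lambda_{F_n}\le2\cdot3^8\,\frac{(1-\beta^3)^{n-8}}{(1-\gamma^3)^n}\,(1-p)^8. \]
The coefficient of $(1-p)^8$ tends to zero, so \eqref{eq:H} gives $\lambda<0$ on $[\beta,1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:range}]
If $I$ is empty, take a single edge. Otherwise choose $0<\varepsilon<\min(I\cup J)$. The sets $I$ and $J$ are at positive distance. So, traversing $I\cup J$ from left to right, we switch between them only finitely often, each time across a gap. Choose a non-degenerate closed interval inside each of these gaps. If $\min(I\cup J)\in I$, choose one more inside $(\varepsilon,\min I)$. Then a point of $I\cup J$ lies in $I$ if and only if an odd number of the chosen intervals lie to its left.

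Apply Lemma~\ref{lem:threshold} to each chosen interval $[\alpha,\beta]$, and compose the resulting networks in series. By Lemma~\ref{lem:compose} the signs multiply, so $d<0$ on $I\setminus\{1\}$ and $d>0$ on $J\setminus\{1\}$. Now apply \eqref{eq:ends}.
\end{proof}

\section{The factor of two}\label{sec:two}

The strategy is to explore only a part of the set reachable from $u^-$, chosen so that its portion beyond the posts can be mirrored. We follow the paths from $u^-$ that have not yet met a post. We abandon such a path as soon as it arrives at a vertex $x$ for which $x^-$ or $x^+$ has already been reached through a post. If $x^-$ has been reached, nothing is lost by this. By symmetry, that is the case at least half of the time, and we show that the loss is incurred only once.

\begin{proof}[Proof of Theorem~\ref{thm:two}]
Write $\PP=\PP_w$, and fix a linear order $<$ on $V$ in which every edge goes from a smaller to a larger vertex. Given a configuration, go through the vertices $x$ in increasing order and make the following definitions.
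\begin{itemize}
\item The vertex $x$ is \emph{hit} if $x=u$, or if there is an open edge $(y^-,x^-)$ with $y$ plain.
\item Let $S_0(x)$ be the set of signs $\sigma$ for which there is an open edge $(y^\sigma,x^\sigma)$ with $\sigma\in S(y)$. If $x$ is a post, and $x$ is hit or $S_0(x)\neq\emptyset$, put $S(x)=\{-,+\}$. Otherwise put $S(x)=S_0(x)$.
\item The vertex $x$ is \emph{plain} if it is hit and $S(x)=\emptyset$.
\end{itemize}
A plain vertex is never a post. By induction along the order,
\begin{equation}\label{eq:sound}
x\text{ is hit}\ \Longrightarrow\ u^-\to x^-,\qquad\quad\sigma\in S(x)\ \Longrightarrow\ u^-\to x^\sigma.
\end{equation}
By induction along a path,
\begin{equation}\label{eq:closed}
\sigma\in S(x)\text{ and }x^\sigma\to z^\tau\ \Longrightarrow\ \tau\in S(z).
\end{equation}

For $x\in V$, let $\Phi_x$ be the map on configurations that mirrors every edge whose tail is smaller than $x$ and is not plain.

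\begin{claim}\label{claim:mirror}
For every $z\le x$, the map $\Phi_x$ does not change whether $z$ is hit or whether $z$ is plain, and it replaces $S(z)$ by $\{-\sigma:\sigma\in S(z)\}$. It is an involution preserving $\PP$.
\end{claim}

\begin{proof}[Proof of claim]
We use induction on $z$. The plain vertices smaller than $z$ are unchanged and the edges leaving them are not mirrored, so whether $z$ is hit is unchanged. A vertex $y<z$ with $S(y)\ne\emptyset$ is not plain, so the edges leaving it are mirrored, and the signs in $S(y)$ are reversed by induction. Thus the signs in $S_0(z)$ are reversed. Posts are unchanged, so the same holds for $S(z)$, and whether $z$ is plain is unchanged.

It follows that a second application of $\Phi_x$ mirrors the same edges as the first, so $\Phi_x$ is an involution. Mirroring does not change the probability of a configuration, so $\Phi_x$ preserves $\PP$.
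\end{proof}

Call $x$ \emph{good} if $x^-\to v^+$. By \eqref{eq:sound}, and because $u$ is hit, $B$ occurs if and only if some vertex is both hit and good. Let $B_x$ be the event that $x$ is the largest such vertex. The events $B_x$ partition $B$.

\begin{claim}\label{claim:last}
The event $B_x$ occurs if and only if
\begin{enumerate}
\item $x$ is hit and good, and is not plain; and
\item there is no open edge $(y^-,z^-)$ with $y<x<z$, $y$ plain and $z$ good.
\end{enumerate}
\end{claim}

\begin{proof}[Proof of claim]
Suppose that $B_x$ occurs. If $x$ were plain, it would not be a post, and an open path from $x^-$ to $v^+$ would start with a horizontal edge $(x^-,z^-)$. Then $z>x$ would be hit and good, which is impossible. This proves (i). Condition (ii) holds because such a vertex $z$ would also be hit and good.

Conversely, assume (i) and (ii), and suppose that some $z>x$ is hit and good. Take the smallest such $z$. As $x$ is hit, we have $u\le x$, and so $z\ne u$. Hence there is an open edge $(y^-,z^-)$ with $y$ plain, and then $y$ is hit and good. Now $y>x$ contradicts the choice of $z$, while $y=x$ contradicts (i) and $y<x$ contradicts (ii).
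\end{proof}

Whether a vertex $z\ge x$ is good depends only on the posts and on the edges with tail at least $x$. The map $\Phi_x$ changes none of these, nor any edge leaving a plain vertex smaller than $x$. Together with the two claims, this shows that $\Phi_x$ maps $B_x$ onto itself. It reverses the signs in $S(x)$, which is non-empty on $B_x$. Therefore
\begin{equation}\label{eq:half}
\begin{split}
2\,\PP\bigl(B_x,\ -\in S(x)\bigr)&=\PP\bigl(B_x,\ -\in S(x)\bigr)+\PP\bigl(B_x,\ +\in S(x)\bigr)\\
&=\PP(B_x)+\PP\bigl(B_x,\ S(x)=\{-,+\}\bigr).
\end{split}
\end{equation}

If $B_x$ occurs and $-\in S(x)$, then $+\in S(v)$ by \eqref{eq:closed}, because $x$ is good. Using \eqref{eq:sound}, then Claim~\ref{claim:mirror} for $\Phi_v$, then the disjointness of the events $B_x$, we obtain
\begin{equation}\label{eq:chain}
\PP(A)\ge\PP\bigl(-\in S(v)\bigr)=\PP\bigl(+\in S(v)\bigr)\ge\sum_{x\in V}\PP\bigl(B_x,\ -\in S(x)\bigr).
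\end{equation}
By \eqref{eq:half}, the last sum is at least $\frac12\sum_x\PP(B_x)=\frac12\PP(B)$.
\end{proof}

When every vertex has a chance of being a post, the last term of \eqref{eq:half} improves the bound.

\begin{proposition}\label{prop:refined}
Every acyclic directed graph satisfies
\[ \PP_p(A)\ge\bigl(1-\tfrac12(1-p)^3\bigr)\PP_p(B). \]
In particular, $\PP_{1/2}(A)\ge\frac{15}{16}\PP_{1/2}(B)$.
\end{proposition}

\begin{proof}
We may assume that $u\ne v$ and $p<1$. Apply the preceding proof to $\PP_p^\circ$. The events $B_u$ and $B_v$ have probability zero, since they require $u$ and $v$, respectively, to be a post. For any other $x$, Claim~\ref{claim:last} shows that opening the vertical edge at $x$ preserves $B_x$. So given $B_x$, the vertex $x$ is a post with probability at least $p$, and then $S(x)=\{-,+\}$. Thus \eqref{eq:half} and \eqref{eq:chain} give $\PP_p^\circ(A)\ge\frac{1+p}2\PP_p^\circ(B)$. Combine this with \eqref{eq:ends} and $\PP_p^\circ(B)\le\PP_p(B)$.
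\end{proof}

\section{The optimal constant}\label{sec:kappa}

It remains to replace weights by unweighted subgraphs. Reductions of this type are standard for the undirected problem; see \cite{RS}. Proposition~\ref{prop:refined} shows that part (ii) of Theorem~\ref{thm:kappa} cannot extend to all $p$.

\begin{proof}[Proof of Theorem~\ref{thm:kappa}]
The bounds on $\kappa$ are Corollary~\ref{cor:values}(ii) and Theorem~\ref{thm:two}. We may assume that $1\le\kappa'<\kappa$. Choose $G$, $u$, $v$, $w$ with $\PP_w(B)>\kappa'\PP_w(A)$. By conditioning on a suitable set of posts, we may assume that $w=1$ on some set $T\subseteq V$ and $w=0$ on $V\setminus T$. Then $u,v\notin T$, as otherwise $\PP_w(A)=\PP_w(B)$. By continuity, we may also assume that $w(e)<1$ for all $e\in E$.

For $\ell\ge2$, replace each edge $e$ by a bundle of
\[ N_e=\bigl\lfloor-p^{-\ell}\log(1-w(e))\bigr\rfloor \]
internally disjoint directed paths of length $\ell$. The resulting graph is simple and acyclic. Declare $e^\sigma$ to be open if one of the paths in its bundle is open in the copy $\sigma$. These events are independent, and their probabilities $1-(1-p^\ell)^{N_e}$ converge to $w(e)$ as $p^\ell\to0$.

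\emph{(i):} Fix $p$ and let $\ell\to\infty$. Under $\PP_p^T$ the new vertices are not posts, so $\PP_p^T(A)\to\PP_w(A)$ and $\PP_p^T(B)\to\PP_w(B)$.

\emph{(ii):} Take $\ell=2$, blow up each vertex of $T$ with $k=\lceil p^{-6}\rceil$, and let $p\to0$. Under $\PP_p$, with probability tending to $1$, all of the following hold:
\begin{itemize}
\item every gadget works;
\item no vertex of $V\setminus T$ is a post;
\item no middle vertex of a path in a bundle is a post having both an open incoming and an open outgoing horizontal edge.
\end{itemize}
Indeed, these fail with probability at most $|T|e^{-1/p}$, $|V|p$ and $4p^3\sum_eN_e=O(p)$, respectively. When all three hold, each of $A$ and $B$ occurs in the new graph if and only if it occurs in the induced configuration on $\ol G$ with set of posts $T$. So $\PP_p(A)\to\PP_w(A)$ and $\PP_p(B)\to\PP_w(B)$.

In both cases the strict inequality $\PP_w(B)>\kappa'\PP_w(A)$ is eventually inherited.
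\end{proof}

\end{document}
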